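\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Quenched disorder chaos for general couplings:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Panchenko, extending a theorem of Chatterjee, showed that the bond overlap of two systems with correlated Gaussian couplings concentrates around its Gibbs average, whatever the spin space and the rest of the Hamiltonian. We find all coupling distributions with this property. At inverse temperature $\gamma$, a law $\nu$ has it if and only if $\sum_{x\in\supp\nu}e^{-\gamma|x|}=\infty$. No density, symmetry or moment is needed. For a class of laws containing all piecewise monotone densities, the diluted Gaussian law and the Cantor law, we recover the Gaussian rate, and we prove that this rate is optimal. For $\pm1$ couplings, self-averaging fails at every positive temperature, even in an Ising spin glass on a hypergraph with no other terms in its Hamiltonian.
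\end{abstract}

\section{Introduction}

This paper asks how much of quenched disorder chaos survives when the disorder is not Gaussian. Take a finite graph $(V,E)$ and two Edwards-Anderson Hamiltonians
$$
H_1(\sigma)=\beta_1\sum_{(i,j)\in E}J^1_{i,j}\sigma_i\sigma_j,\qquad
H_2(\rho)=\beta_2\sum_{(i,j)\in E}J^2_{i,j}\rho_i\rho_j
$$
on $\{-1,+1\}^V$, where the pairs $(J^1_{i,j},J^2_{i,j})$ are i.i.d. Sample $\sigma$ and $\rho$ independently from the two Gibbs measures, and write $\la\,\cdot\,\ra$ for the average over this sample. The bond overlap and its mean thermal variance are
$$
Q=\frac1{|E|}\sum_{(i,j)\in E}\sigma_i\sigma_j\rho_i\rho_j,\qquad
\Delta=\e\bigl\la (Q-\la Q\ra)^2\bigr\ra .
$$
Quenched disorder chaos is the statement that $\Delta$ is small for large $|E|$ once the two sets of couplings are slightly decorrelated.

For standard Gaussian couplings with correlation $t\in(0,1)$ and $\beta_1=\beta_2$, this was proved by Chatterjee \cite[Theorem 1.7]{Ch09}. Chen and Panchenko \cite[Theorem 1]{CP} obtained
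\begin{equation}\label{CP}
\Delta\le\frac{4(\beta_1+\beta_2)}{\beta_1\beta_2\sqrt{|E|(1-t)}}
\end{equation}
for all $t\in[0,1)$. Their theorem allows any functions with values in $[-1,1]$ in place of the bonds $\sigma_i\sigma_j$, and any reference measures. The closest result for other distributions is due to Auffinger and Chen \cite[Section 3]{AC}. They took couplings $\sqrt t\,y_e+\sqrt{1-t}\,y_{i,e}$ built from independent standardized variables with third absolute moments at most $B$, and proved (\ref{CP}) with the additional term
\begin{equation}\label{AC}
36B(\beta_1+\beta_2)\sqrt{1-t}.
\end{equation}
This term is small in mean-field models, or when $t\to1$. At fixed $\beta_1,\beta_2$ and $t$, it does not vanish as $|E|\to\infty$. The site overlap is a different matter: there, spin-flip symmetry gives chaos for all symmetric couplings under a growth condition on the graph \cite{Ch23,CKS}.

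\smallskip
Our first goal is to decide for which laws $\nu$ the theorem of Chen and Panchenko remains true. The answer, Theorem \ref{Th1} in Section \ref{SecChaos}, depends only on the support of $\nu$. Quenched chaos holds in all models at inverse temperature $\beta$ exactly when
\begin{equation}\label{Muntz0}
\sum_{x\in\supp\nu}e^{-\beta|x|}=\infty .
\end{equation}
In particular, it holds at all positive temperatures if the support has an accumulation point. The two sets of couplings may have any joint law with maximal correlation $t<1$. This includes the case in which each coupling is resampled with probability $1-t$.

Our second goal is the rate. In Section \ref{SecRate} we prove
$$
\Delta\le \frac{K}{\sqrt{|E|(1-t)}}
$$
under a mild local condition on $\nu$, with $K$ depending only on $\nu,\beta_1,\beta_2$. For such laws the term (\ref{AC}) disappears, along with all moment assumptions. Section \ref{SecSharp} shows that this rate is optimal, and that (\ref{CP}) itself is sharp up to a universal constant when $\beta_1=\beta_2$.

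The necessity of (\ref{Muntz0}) is proved in Section \ref{SecSparse}, using a specially designed reference measure. One might hope that the spin-flip symmetry of an ordinary spin glass rules out such examples. It does not: in Section \ref{SecIsing} we construct a $\pm1$ Ising spin glass on a hypergraph for which $\Delta$ stays bounded away from zero. We do not settle the case of $\pm1$ couplings on graphs.

\smallskip
The upper bounds replace integration by parts with the following observation. A Gibbs average is analytic in each coupling, in a strip of fixed width. After smoothing by noise, it is also almost constant on $\supp\nu$ in a typical coupling. Condition (\ref{Muntz0}) is the Blaschke condition that forces its derivative to be small, as in the classical proof of the M\"untz-Sz\'asz theorem. Comparing the variance of a function of one coupling with its derivative is an idea of Aizenman and Wehr \cite{AW}; in the theory of rounding of first order transitions it leads to the assumption that $\nu$ has no isolated atoms (see \cite{AGL}). The use of orthogonal expansions to prove chaos goes back to Chatterjee \cite{Ch09,Ch23}. Our lower bounds are built from Derrida's random energy model \cite{D} and its Poisson formulation by Ruelle \cite{R}.

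\section{Quenched disorder chaos}\label{SecChaos}

We work in the general setting of \cite{CP}. Let $E$ be a set of $n$ indices, and let $f_e:\Sigma\to[-1,1]$, $e\in E$, be measurable functions on a measurable space $\Sigma$. Let $(J^1_e,J^2_e)$ be i.i.d. pairs of real random variables with marginal laws $\nu_1$ and $\nu_2$. Given $\gamma_1,\gamma_2>0$ and nonzero finite measures $\mu_1,\mu_2$ on $\Sigma$, put
$$
dG_i(\sigma)=\frac1{Z_i}\exp\Bigl(\gamma_i\sum_{e\in E}J^i_ef_e(\sigma)\Bigr)\,d\mu_i(\sigma),\qquad i=1,2.
$$
With $(\sigma,\rho)$ sampled from $G_1\times G_2$, define
$$
Q=\frac1n\sum_{e\in E}f_e(\sigma)f_e(\rho),\qquad \Delta=\e\bigl\la (Q-\la Q\ra)^2\bigr\ra .
$$
We call $(\Sigma,(f_e),\mu_1,\mu_2)$ a \emph{model}. It may be random, provided that it is independent of the couplings. Upper bounds on $\Delta$ can be proved conditionally on the model, and a lower bound for a random model is attained by one of its realizations.

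The dependence between the two systems is measured by a number $t\in[0,1)$ such that
\begin{equation}\label{maxcorr}
\bigl|\Cov\bigl(\phi(J^1_e),\psi(J^2_e)\bigr)\bigr|\le t\,\bigl(\Var\phi(J^1_e)\,\Var\psi(J^2_e)\bigr)^{1/2}
\end{equation}
for all square integrable $\phi$ and $\psi$. A Gaussian pair with correlation $t$ satisfies (\ref{maxcorr}), as its Hermite expansion shows. So does the \emph{resampled} pair, in which $J^2_e=J^1_e$ with probability $t$, and $J^2_e$ is an independent copy of $J^1_e$ otherwise.

\begin{theorem}\label{Th1}
Fix $\nu_1,\nu_2$ and $\gamma_1,\gamma_2>0$, and consider the condition
\begin{equation}\label{Muntz}
\sum_{x\in\supp\nu_i}e^{-\gamma_i|x|}=\infty .
\end{equation}
\begin{itemize}
\item[(a)] If (\ref{Muntz}) holds for $i=1$ and $i=2$, then $\Delta\to0$ along every sequence of models and joint laws with $n(1-t)\to\infty$.
\item[(b)] If (\ref{Muntz}) fails for $i=1$ or $i=2$, there is $\delta>0$ such that, for all large $n$, some model with $\Sigma=\{-1,+1\}^E$ and $f_e(\sigma)=\sigma_e$ has $\Delta\ge\delta$, whatever the joint law. For resampled pairs and $\gamma_1=\gamma_2$, one can take $\mu_1=\mu_2$.
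\end{itemize}
\end{theorem}

We prove (a) here and (b) in Section \ref{SecSparse}. The first step is a reduction to one system, for which we drop the index $i$. Write
$$
m_e=\la f_e\ra,\qquad C_{e,e'}=\la f_ef_{e'}\ra-m_em_{e'} .
$$
These are functions of $J=(J_e)$, bounded by $1$. For $u\in L^2(\nu^{\otimes E})$, let $\e_eu$ be its integral in $J_e$, and let $u^{e\to x}$ be $u$ with $J_e$ set equal to $x$. The functions
$$
u_S=\prod_{e\in S}(I-\e_e)\prod_{e\notin S}\e_e\,u,\qquad S\subseteq E,
$$
are orthogonal and add up to $u$. Define the averaging operators
$$
T_e=tI+(1-t)\e_e,\qquad T=\prod_{e\in E}T_e,\qquad T^e=\prod_{e'\ne e}T_{e'},
$$
so that $Tu=\sum_St^{|S|}u_S$. Since $kt^{2k-2}\le 1+t+\dots+t^{k-1}$, we have
\begin{equation}\label{infl}
\sum_{e\in E}\|T^e(u-\e_eu)\|_2^2=\sum_{S\neq\emptyset}|S|\,t^{2|S|-2}\|u_S\|_2^2\le\frac{\|u\|_2^2}{1-t}.
\end{equation}
The quantity to be controlled is
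$$
\cN=\frac1{n^2}\sum_{e,e'\in E}\|TC_{e,e'}\|_2^2 .
$$

\begin{lemma}\label{LemRed}
If $\cN_1$ and $\cN_2$ are the values of $\cN$ in the two systems, then $\Delta\le\sqrt{\cN_1}+\sqrt{\cN_2}$.
\end{lemma}

\begin{proof}
By (\ref{maxcorr}), the operator $\phi\mapsto\e(\phi(J^1_e)\,|\,J^2_e)$ has norm at most $t$ on centered functions. It also preserves constants and means. Its tensor power therefore sends the $S$-component of $L^2(\nu_1^{\otimes E})$ into that of $L^2(\nu_2^{\otimes E})$ with norm at most $t^{|S|}$; this is the standard tensorization of maximal correlation \cite{W}. Hence
$$
|\e\, u(J^1)w(J^2)|\le\|Tu\|_2\quad\text{whenever }|w|\le1,
$$
and the same holds with the systems exchanged. Expanding the square gives
\begin{equation}\label{expand}
\bigl\la (Q-\la Q\ra)^2\bigr\ra=\frac1{n^2}\sum_{e,e'}\Bigl(C^1_{e,e'}\la f_e(\rho)f_{e'}(\rho)\ra+m^1_em^1_{e'}C^2_{e,e'}\Bigr).
\end{equation}
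Thus $\Delta\le n^{-2}\sum_{e,e'}(\|TC^1_{e,e'}\|_2+\|TC^2_{e,e'}\|_2)$, and the Cauchy-Schwarz inequality concludes.
\end{proof}

For a function $g$ with values in a Hilbert space, we write $\Var_\nu(g)=\int\|g-\int g\,d\nu\|^2d\nu$.

\begin{proof}[Proof of Theorem \ref{Th1}(a)]
It is enough to show that $\cN\to0$ for one system. Replacing $J_e$ by $\gamma J_e$, we may assume $\gamma=1$. For $z=x+iy$ with $|y|<\pi/2$,
$$
m_{e'}^{e\to z}=\frac{\la f_{e'}e^{iyf_e}\ra^{e\to x}}{\la e^{iyf_e}\ra^{e\to x}},
$$
and the real part of the denominator is at least $\cos y$. Therefore
$$
\Phi(z)=\frac1n\bigl(Tm_{e'}^{e\to z}\bigr)_{e,e'\in E}\in L^2(\nu^{\otimes E};\mathbb{C})^{E\times E}
$$
is analytic in the strip $|y|<\pi/2$, with $\|\Phi(z)\|\le1/\cos y$. On the real line, $\Phi'(x)=n^{-1}(TC_{e,e'}^{e\to x})_{e,e'}$. It follows that $\|\Phi'(x)\|\le1$ and
\begin{equation}\label{NPhi}
\int\|\Phi'\|^2d\nu=\frac1{n^2}\sum_{e,e'}\|T^eC_{e,e'}\|_2^2\ge\cN .
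\end{equation}
On the other hand, (\ref{infl}) applied to each $m_{e'}$ gives
\begin{equation}\label{VarPhi}
\Var_\nu(\Phi)=\frac1{n^2}\sum_{e'}\sum_e\|T^e(m_{e'}-\e_em_{e'})\|_2^2\le\frac1{n(1-t)} .
\end{equation}
By (\ref{NPhi}) and dominated convergence, it remains to prove that $\|\Phi'(x_0)\|\to0$ for each fixed $x_0\in\Reals$.

Suppose that $\|\Phi'(x_0)\|\ge\delta>0$ along a subsequence. Taking the scalar product of $\Phi$ with the unit vector in the direction of $\Phi'(x_0)$ gives scalar analytic functions. By Montel's theorem, a further subsequence converges locally uniformly to an analytic function $\phi$ with
$$
|\phi(x+iy)|\le 1/\cos y,\qquad |\phi'(x_0)|\ge\delta .
$$
By (\ref{VarPhi}) and dominated convergence, $\Var_\nu(\phi)=0$. So $\phi$ equals a constant $b$ on $\supp\nu$, and $|b|\le1$. We reach a contradiction by showing that $\phi\equiv b$.

This is clear if $\supp\nu$ has an accumulation point. Otherwise, after a reflection, we may assume that the part of the sum (\ref{Muntz}) over $x>1$ diverges. Following an idea from \cite{SS}, we pass to a smaller domain. On the half-plane $\re w>1$ we have $\cos(\arg w)\ge1/|w|$, so the function
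$$
w\mapsto\frac{\phi(\log w)-b}{w}
$$
is analytic and bounded by $2$ there. It vanishes at $w=e^x$ for all $x\in\supp\nu$ with $x>1$. The zeros of a nonzero bounded analytic function on this half-plane satisfy the Blaschke condition $\sum(\re w-1)/|w|^2<\infty$. Our zeros violate it, so $\phi\equiv b$.
\end{proof}

\begin{example}
Condition (\ref{Muntz}) holds at every temperature if $\nu_i$ has a nonzero continuous part, even when it also has isolated atoms. It holds too for a law with atoms at $1,\frac12,\frac13,\ldots$. It fails at every temperature for laws with finite support and for integer-valued laws. If the support is $\{\log k:k\ge1\}$, it holds exactly when $\gamma_i\le1$.
\end{example}

\section{The rate of self-averaging}\label{SecRate}

To get a rate, we need to know that $\nu$ does not look like an isolated atom at small scales. Let $c\in(0,1/2]$ and $s\ge0$, and set
$$
B_h(x)=[x-h,x+h],\qquad A_h(x)=\{u:\ ch\le|u-x|\le h\}.
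$$
We call $\nu$ \emph{$(c,s)$-regular} if
\begin{equation}\label{reg}
\nu(A_h(x))\ge c\,h^s\,\nu(B_h(x))\qquad\text{for all }x\in\Reals\text{ and }0<h\le c .
\end{equation}
Examples follow the proof. In this section, $K$ denotes constants that depend only on $c$ and $s$.

\begin{theorem}\label{Th2}
If $\nu_1$ and $\nu_2$ are $(c,s)$-regular and (\ref{maxcorr}) holds, then in every model
\begin{equation}\label{rate}
\Delta\le\frac{K}{\sqrt{n(1-t)}}\sum_{i=1,2}\frac{(1+\gamma_i)^{1+s/2}}{\gamma_i}.
\end{equation}
\end{theorem}

Interpolating between (\ref{VarPhi}) and the bound on $\Phi$ would lose part of the exponent. We avoid the loss by using two couplings at once. The tool is a rule for numerical differentiation that samples only from $\nu$. Fix $k=\lfloor s/2\rfloor+2$, so that $k>1+s/2$.

\begin{lemma}\label{LemRule}
Let $\nu$ be $(c,s)$-regular and $0<h\le c$. There are finite signed measures $p_h(x,\cdot)$ on $B_h(x)$, for $x\in\supp\nu$, such that $P_hg(x)=\int g(u)\,p_h(x,du)$ satisfies
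\begin{align}
\|P_hg(x)-g'(x)\|&\le Kh^k\sup_u\|g^{(k+1)}(u)\|,\label{ruleA}\\
\int\|P_hg\|^2d\nu&\le Kh^{-2-s}\Var_\nu(g),\label{ruleB}
\end{align}
for every smooth function $g$ with values in a Hilbert space (square integrable, in the case of (\ref{ruleB})).
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $r_i=(c/2)^ih$. Let $U_i$ be independent, with $U_i$ distributed as $\nu$ conditioned on $A_{r_i}(x)$. These points lie within $h$ of $x$ and are at least $r_k$ apart. Their Lagrange basis polynomials $\ell_0,\dots,\ell_k$ therefore satisfy $|\ell_i'(x)|\le K/h$. Define
$$
P_hg(x)=\e\sum_{i=0}^k\ell_i'(x)g(U_i).
$$
This equals $g'(x)$ when $g$ is a polynomial of degree at most $k$, so Taylor's formula gives (\ref{ruleA}).

For (\ref{ruleB}), we may assume $\int g\,d\nu=0$, because $P_h$ annihilates constants. By (\ref{reg}),
$$
\|P_hg(x)\|^2\le\frac K{h^2}\sum_{i=0}^k\e\|g(U_i)\|^2\le\frac K{h^{2+s}}\sum_{i=0}^k\frac1{\nu(B_{r_i}(x))}\int_{B_{r_i}(x)}\|g\|^2d\nu .
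$$
Integrate in $x$ and use Fubini's theorem together with
$$
\int_{B_r(u)}\frac{\nu(dx)}{\nu(B_r(x))}\le2 .
$$
The last bound holds because $B_r(x)$ contains whichever of $[u-r,u]$ and $[u,u+r]$ contains $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Consider one system and put $\varepsilon=(n(1-t))^{-1/2}$. For $e\ne e'$, let $F_{e,e'}(x,y)$ be $\log Z$ with $J_e=x$ and $J_{e'}=y$. Define a Hilbert space valued function by
$$
\Psi(x,y)=\frac1n\Bigl(T\bigl[F_{e,e'}(x,y)-F_{e,e'}(x,0)-F_{e,e'}(0,y)+F_{e,e'}(0,0)\bigr]\Bigr)_{e\ne e'} .
$$
The expression in square brackets is bounded by $2\gamma\min(|x|,|y|)$, so no moments of $\nu$ are needed. Derivatives of $\log Z$ of order $j\ge1$ are $\gamma^j$ times joint cumulants of variables bounded by $1$. Thus $\Psi$ is smooth, and its derivatives of positive order are bounded. Write $\|\cdot\|_*$ for the norm in $L^2(\nu\otimes\nu)$. As in (\ref{NPhi}), and bounding the $n$ diagonal terms trivially,
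\begin{equation}\label{NPsi}
\sqrt\cN\le n^{-1/2}+\gamma^{-2}\|\partial_x\partial_y\Psi\|_* .
\end{equation}

Fix $x\in\Reals$ and $1\le j\le k+1$. Apply (\ref{infl}) to $u=(\partial^j\log Z/\partial J_e^j)^{e\to x}$, which is bounded by $K\gamma^j$, and then sum over $e$. This gives
$$
\Var_\nu\bigl(\partial_x^j\Psi(x,\cdot)\bigr)\le K\gamma^{2j}\varepsilon^2 .
$$
By (\ref{ruleB}), the function $g(x)=P_{h'}\Psi(x,\cdot)$, regarded as taking values in $L^2(\nu)$, satisfies
$$
\|g^{(j)}(x)\|\le K\gamma^j\varepsilon\,(h')^{-1-s/2}\qquad\text{for all }x\in\Reals .
$$
Let $R_h=\partial-P_h$. Taking $j=1$, and then using $j=k+1$ in (\ref{ruleA}), we obtain
\begin{equation}\label{two}
\|(\partial\otimes P_{h'})\Psi\|_*\le\frac{K\gamma\varepsilon}{(h')^{1+s/2}},\qquad
\|(R_h\otimes P_{h'})\Psi\|_*\le\frac{K\gamma\varepsilon\,(\gamma h)^k}{(h')^{1+s/2}} .
\end{equation}
The same bounds hold with the two variables exchanged.

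Now let $h_j=2^{-j}c/(1+\gamma)$, and abbreviate $P_j=P_{h_j}$ and $R_j=R_{h_j}$. We have
\begin{align*}
\partial\otimes\partial&=\partial\otimes P_0+P_0\otimes R_0+R_0\otimes R_0,\\
R_j\otimes R_j-R_{j+1}\otimes R_{j+1}&=R_j\otimes(P_{j+1}-P_j)+(P_{j+1}-P_j)\otimes R_{j+1}.
\end{align*}
Applying (\ref{ruleA}) in each variable shows that $\|(R_j\otimes R_j)\Psi\|_*\to0$. Summing over $j$ and using (\ref{two}) with $\gamma h_0\le1$ yields
$$
\|\partial_x\partial_y\Psi\|_*\le\frac{K\gamma\varepsilon}{h_0^{1+s/2}}\Bigl(1+\sum_{j\ge0}2^{-j(k-1-s/2)}\Bigr)\le K\gamma\varepsilon(1+\gamma)^{1+s/2}.
$$
The theorem follows from (\ref{NPsi}) and Lemma \ref{LemRed}.
\end{proof}

\begin{example}[Regular laws]\label{ExReg}
Suppose $\nu$ has a density $q$ that vanishes to the left of $a$ and is nonincreasing on $(a,\infty)$. Take $c$ small. There are three cases.
\begin{itemize}
\item If $x\le a-ch$, the interval $(x-ch,x+ch)$ has no mass.
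\item If $x\ge a+2ch$, then $[x-2ch,x-ch]$ has at least half the mass of that interval.
\item In the remaining case, $\nu(A_h(x))\ge\nu([x+ch,x+h])\ge h\,q(a+2c)/2$.
\end{itemize}
So (\ref{reg}) holds with $s=1$, and with $s=0$ if $q$ is bounded. Since (\ref{reg}) is preserved by reflections and finite mixtures, every density with finitely many intervals of monotonicity is regular. This covers the uniform, exponential, Gaussian and Cauchy laws, all with $s=0$.

Adding an atom at a point where such a bounded density is locally bounded below preserves regularity, with $s=1$. An example is the diluted law $p\delta_0+(1-p)N(0,1)$ with $p<1$. Finally, the Cantor law is regular with $s=0$, because $\nu(B_h(x))$ is comparable to $h^{\log2/\log3}$ for $x$ in its support.
\end{example}

\begin{example}[Edwards-Anderson and $p$-spin models]
On any graph, with couplings as in Example \ref{ExReg} and $s=0$, the bond overlap satisfies
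$$
\Delta\le\frac{K(1+\beta_1^{-1}+\beta_2^{-1})}{\sqrt{|E|(1-t)}} .
$$
External fields and other independent terms can be absorbed into $\mu_1$ and $\mu_2$. For the $p$-spin term of a mixed model on $N$ sites, $n=N^p$ and $\gamma_i=\beta_{i,p}N^{-(p-1)/2}$. Then (\ref{rate}) bounds the thermal variance of the $p$th power of the site overlap by a constant times $(N(1-t))^{-1/2}$.
\end{example}

\begin{example}[The setting of Auffinger and Chen]
For couplings $\sqrt t\,y_e+\sqrt{1-t}\,y_{i,e}$, absorb the common part into $\mu_1$ and $\mu_2$. What remains is a pair of independent couplings at inverse temperatures $\gamma_i\sqrt{1-t}$. If the $y_{i,e}$ are i.i.d. with a regular law, Theorem \ref{Th2} gives (\ref{rate}), with no assumption on the law of $y_e$. Thus the term (\ref{AC}) can be removed for regular laws, at the price of a different prefactor.
\end{example}

\section{Optimality of the rate}\label{SecSharp}

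The next result applies to Gaussian pairs and to resampled pairs with any standardized law. For equal temperatures, it matches (\ref{CP}) in all parameters, and it matches (\ref{rate}) when $\gamma$ is bounded. For large $\gamma$, the prefactor in (\ref{rate}) is weaker than the Gaussian one.

\begin{theorem}\label{Th3}
Suppose that $J^1_e$ and $J^2_e$ have mean zero, variance one and correlation $t$, that $\gamma_1=\gamma_2=\gamma$, and that $n(1-t)\ge1$. There is a model with $\mu_1=\mu_2$ for which
$$
\Delta\ge c_0\min\Bigl(1,\frac1{\gamma\sqrt{n(1-t)}}\Bigr),
$$
where $c_0>0$ is a universal constant.
\end{theorem}

\begin{proof}
Let $\zeta$ be one quarter of the minimum in the statement, and let $\theta=\zeta\gamma$. Take $\Sigma=\{-1,+1\}^E$, $f_e(\sigma)=\sigma_e$ and
$$
\mu_1=\mu_2=\sum_je^{u_j/\zeta}\delta_{\tau_j},
$$
where $(u_j,\tau_j)$ is a Poisson process whose intensity is the product of $e^{-u}du$ and the uniform law on $\Sigma$. By Markov's inequality, with probability at least $1/2$ the Euclidean norms satisfy $\theta|J^1-J^2|\le1$ and $\theta^2|J^1|^2\le n/4$. Condition on such couplings.

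Let $P$ be the product law on $\Sigma$ with means $\tanh(\theta J^1_e)$. Put $v_j=u_j+\theta J^1\cdot\tau_j-\sum_e\log\cosh(\theta J^1_e)$. By the mapping theorem, $(v_j,\tau_j)$ is a Poisson process with intensity $e^{-v}dv\otimes P$. The weights of the $j$th point in the two systems are proportional to
$$
e^{v_j/\zeta}\quad\text{and}\quad e^{(v_j+D(\tau_j))/\zeta},\qquad\text{where }D(\tau)=\theta(J^2-J^1)\cdot(\tau-\e_P\tau).
$$
We have $\e_PD^2\le1$ and, by Hoeffding's lemma, $\e_Pe^D\le e^{1/2}$. The points $v_j+D(\tau_j)$ form a Poisson process with intensity $(\e_Pe^D)e^{-v}dv$. Hence there is a universal $L$ such that, with probability at least $1/2$, both $\sum_je^{2v_j}$ and $\sum_je^{2(v_j+D(\tau_j))}$ are at most $e^{2L}$. Call such a configuration \emph{low}. Since $1/\zeta\ge2$, a low configuration has total weight at most $e^{L/\zeta}$ in each system.

Call a pair of points $(v,\tau),(v',\tau')$ \emph{admissible} if
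$$
L+4\le v\le L+5,\qquad v-\zeta\le v'<v,\qquad D(\tau)\ge-4,\qquad\tau\cdot\tau'\le n/2 .
$$
Under $P\otimes P$, the variable $\tau\cdot\tau'\ge-n$ has mean at most $n/4$. By Markov's and Chebyshev's inequalities, the last two conditions hold together with probability at least $1/6-1/16$. So the admissible pairs have intensity at least a universal constant times $\zeta$.

The process can be split into an admissible pair and a low configuration in at most one way, since the pair must consist of its two highest points. By the Mecke formula, such a splitting exists with probability at least a universal constant times $\zeta$. On this event, $G_1$ gives mass at least $1/(3e)$ to each of $\tau$ and $\tau'$, and $G_2(\{\tau,\tau'\})\ge1/2$. If $\rho\in\{\tau,\tau'\}$, the overlaps of $\rho$ with $\tau$ and with $\tau'$ differ by at least $1/2$. Therefore $\la(Q-\la Q\ra)^2\ra\ge\frac18(3e)^{-2}$ on this event.
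\end{proof}

\section{Couplings with sparse support}\label{SecSparse}

To prove Theorem \ref{Th1}(b), we build two phases with different magnetizations whose free energies differ by $O(1)$. This is possible when the free energies per bond agree on the support of $\nu$ but their derivatives do not.

\begin{lemma}\label{LemPhases}
Let $S\subset\Reals$ satisfy $\sum_{a\in S}e^{-|a|}<\infty$, and let $x_0\in S$. There are nonzero finite measures $\lambda_+,\lambda_-$ on $[0,1]$ such that the functions
$$
L_\pm(x)=\int\bigl(pe^x+(1-p)e^{-x}\bigr)^{1/2}\lambda_\pm(dp)
$$
satisfy $L_+=L_-$ on $S$, $L_+'=L_-'$ on $S\setminus\{x_0\}$, and $L_+'(x_0)\ne L_-'(x_0)$.
\end{lemma}

\begin{proof}
Consider
$$
g(z)=e^{-z^2}\tanh\frac{z-x_0}2\prod_{a\in S\setminus\{x_0\}}\tanh^2\frac{z-a}2 .
$$
The product converges locally uniformly for $|\im z|<\pi$. The function $g$ is real on $\Reals$, with a simple zero at $x_0$ and double zeros at the other points of $S$. It suffices to write $g$ on $\Reals$ as the integral of $(pe^x+(1-p)e^{-x})^{1/2}$ against a finite signed measure $\lambda$. We can then let $\lambda_\pm$ be the positive and negative parts of $\lambda$, which are both nonzero because $g$ changes sign.

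If $z=x+iy$ with $|y|\le\pi/2+\delta$ and $0\le\delta\le1/2$, then
$$
\Bigl|\tanh\frac{z-a}2\Bigr|^2=\frac{\cosh(x-a)-\cos y}{\cosh(x-a)+\cos y}\le1+8\delta e^{|x|}e^{-|a|}.
$$
Thus $e^{z^2}g(z)$ is bounded in the region $|y|\le\pi/2+e^{-|x|}/2$. Cauchy's estimates on discs of radius $e^{-|x|}/6$ show that every derivative of $g$ is $O(e^{-x^2/2})$ in the closed strip $|y|\le\pi/2$.

Let $q=4g''-g$ and $\hat q(\omega)=\int q(x)e^{-i\omega x}dx$. Moving the contour to one edge of the strip and integrating by parts twice, we get
$$
|\hat q(\omega)|=O\bigl((1+|\omega|)^{-2}e^{-\pi|\re\omega|/2}\bigr)\qquad\text{for }|\im\omega|\le1 .
$$
By the beta integral, the Fourier transform of $\cosh^{-3/2}$ is
$$
\Lambda(\omega)=\frac{\sqrt2}{\Gamma(3/2)}\,\Gamma\Bigl(\frac34+\frac{i\omega}2\Bigr)\Gamma\Bigl(\frac34-\frac{i\omega}2\Bigr).
$$
For $|\im\omega|\le1$ it has no zeros or poles, and by Stirling's formula its modulus is comparable to $(1+|\omega|)^{1/2}e^{-\pi|\re\omega|/2}$. So $\hat q/\Lambda$ is analytic and $O((1+|\omega|)^{-2})$ in this strip. Its inverse Fourier transform $\ell$ is real and satisfies
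$$
|\ell(h)|=O(e^{-|h|}),\qquad \cosh^{-3/2}*\,\ell=q .
$$
Since $(4\partial^2-1)\cosh^{1/2}=\cosh^{-3/2}$, the function $g-\cosh^{1/2}*\,\ell$ is annihilated by $4\partial^2-1$. Hence, for some real $c_0$ and $c_1$,
$$
g(x)=\int\cosh^{1/2}(x-h)\,\ell(h)\,dh+c_1e^{x/2}+c_0e^{-x/2}.
$$
Now $\cosh(x-h)=\cosh h\,(pe^x+(1-p)e^{-x})$ with $p=e^{-h}/(2\cosh h)$. We take $\lambda$ to be the image of the finite signed measure $\cosh^{1/2}(h)\ell(h)\,dh$ under $h\mapsto p$, plus $c_1\delta_1+c_0\delta_0$.
\end{proof}

The following lower bound handles two identical systems. We write $\Var_G$ for the variance under a Gibbs measure $G$.

\begin{lemma}\label{LemLower}
Suppose that the couplings are resampled, $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$. Let $a_e=a_e(J^1)\in[-1,1]$ each depend on at most $d$ couplings, and let $M=n^{-1}\sum_ea_ef_e$. Then
$$
\Delta\ge t^{2d}\bigl(\e\Var_{G_1}(M)\bigr)^2,\qquad\text{with }0^0=1 .
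$$
\end{lemma}

\begin{proof}
By Jensen's inequality, we may assume that the model is not random. Since $C^1$ and $C^2$ are positive semidefinite, (\ref{expand}) is at least $n^{-2}\sum_{e,e'}C^1_{e,e'}C^2_{e,e'}$. The function $a_ea_{e'}$ has norm at most $1$, and its components vanish for $|S|>2d$. For resampled couplings it follows that
$$
\e\, C^1_{e,e'}C^2_{e,e'}=\sum_St^{|S|}\|(C_{e,e'})_S\|_2^2\ge t^{2d}\bigl(\e\, a_ea_{e'}C^1_{e,e'}\bigr)^2 .
$$
Average over $(e,e')$ and apply Jensen's inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}(b)]
We may assume that (\ref{Muntz}) fails for $i=1$ and that $\gamma_1=1$. Drop the index $1$. The support $S$ of $\nu$ is discrete, so any $x_0\in S$ is an atom. Take $\lambda_\pm$ from Lemma \ref{LemPhases}.

For $p\in[0,1]^E$, let $\kappa_p$ be the product law on $\Sigma$ with $\kappa_p(\sigma_e=1)=p_e$. Let $(w_j^+,p_j^+)$ and $(w_j^-,p_j^-)$ be independent Poisson processes on $(0,\infty)\times[0,1]^E$ with intensities $w^{-3/2}dw\otimes\lambda_\pm^{\otimes E}$. Define the almost surely finite measure
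$$
\mu=\sum_jw_j^+\kappa_{p_j^+}+\sum_jw_j^-\kappa_{p_j^-}.
$$
The two sums give a decomposition $G=WG^++(1-W)G^-$ into probability measures.

Condition on $J$. The Boltzmann factor multiplies the total mass of $\kappa_p$ by
$$
Z(p)=\prod_e\bigl(p_ee^{J_e}+(1-p_e)e^{-J_e}\bigr).
$$
By the mapping theorem, $(w_j^\pm Z(p_j^\pm),p_j^\pm)$ is a Poisson process with intensity $w^{-3/2}dw\otimes Z^{1/2}\lambda_\pm^{\otimes E}$. This has two consequences.

First, the measure $Z^{1/2}\lambda_\pm^{\otimes E}$ has total mass $\prod_eL_\pm(J_e)$, which is the same for both signs. By scaling, $W$ has a law on $(0,1)$ that depends neither on $J$ nor on $n$.

Second, the marks $p_j^\pm$ are independent of the new weights, and their law is the normalized product measure $Z^{1/2}\lambda_\pm^{\otimes E}$. So $\e(G^\pm\,|\,J)$ is the product measure with means $2L_\pm'(J_e)/L_\pm(J_e)$. Under $\e G^\pm$, the spins are therefore i.i.d. with mean
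$$
u_\pm=\int\frac{2L_\pm'}{L_\pm}\,d\nu,\qquad\text{and}\qquad
u_+-u_-=2\nu(\{x_0\})\,\frac{L_+'(x_0)-L_-'(x_0)}{L_+(x_0)}\ne0 .
$$

Let $M=n^{-1}\sum_e\sigma_e$. Then $\e(\int M\,dG^\pm-u_\pm)^2\le1/n$, and
$$
\e\Var_G(M)\ge\e\, W(1-W)\Bigl(\int M\,dG^+-\int M\,dG^-\Bigr)^2\longrightarrow(u_+-u_-)^2\,\e\, W(1-W)>0 .
$$
If $\mu_1=\mu$ and $\mu_2$ is the point mass at $(1,\dots,1)$, then $Q=M$, which proves the first claim. The second follows from Lemma \ref{LemLower} with $a_e=1$ and $d=0$.
\end{proof}

\noindent\textbf{Remark.} Some hypothesis such as (\ref{reg}) is needed in Theorem \ref{Th2}, because convergence can be arbitrarily slow even for laws without atoms. Fix $\gamma_1=\gamma_2$ and $t$, use resampled couplings, and let $V_n(\nu)$ be the supremum of $\Delta$ over models with $n$ indices. As a supremum of weakly continuous functions of $\nu$, it is lower semicontinuous. Given $\varepsilon_n\to0$, the sets $\{\nu:V_n(\nu)\le\varepsilon_n\text{ for all }n\ge m\}$ are therefore closed. By Theorem \ref{Th1}(b) they contain no finitely supported law, so they are nowhere dense. Since laws without atoms form a dense $G_\delta$ set, Baire's theorem gives one with $V_n(\nu)>\varepsilon_n$ infinitely often.

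\section{An Ising spin glass with $\pm1$ couplings}\label{SecIsing}

In our last result, the reference measure is uniform and every $f_e$ is a product of Ising spins.

\begin{theorem}\label{Th4}
For every $\beta>0$ there is a sequence of finite hypergraphs $(V,E)$ with $|E|\to\infty$ and the following property. Take two copies of the Hamiltonian
$$
H(\sigma)=\beta\sum_{e\in E}J_e\prod_{i\in e}\sigma_i,\qquad\sigma\in\{-1,+1\}^V,
$$
whose couplings are symmetric random signs, resampled with probability $1-t$. Then $\liminf\Delta>0$ for every $t\in(0,1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: parameters.} Let $a=\log\cosh2\beta$ and $b=\log\cosh4\beta$. With $y_0=\cosh2\beta>1$, we have $e^b=2y_0^2-1<y_0^4$. The function $\zeta\mapsto e^{\zeta b}+3-4e^{\zeta a}$ vanishes at $0$ with negative derivative, and equals $2(y_0-1)^2>0$ at $1$. So we can choose $\zeta\in(0,1)$ with
\begin{equation}\label{tune}
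e^{\zeta b}+3=4e^{\zeta a}.
\end{equation}
Put
$$
p=\frac{e^{\zeta b}}{e^{\zeta b}+3},\qquad\theta=\frac{2p\tanh4\beta-\tanh2\beta}4 .
$$
By (\ref{tune}), binomial probabilities satisfy
\begin{equation}\label{tilt}
\p\bigl(\mathrm{Bin}(r,\tfrac14)=k\bigr)=e^{-\zeta(bk-ar)}\,\p\bigl(\mathrm{Bin}(r,p)=k\bigr).
\end{equation}
In particular, $\zeta(bp-a)$ is the relative entropy of two different Bernoulli laws, so $bp>a$.

We claim that $\theta\ne0$. The function $\chi(y)=(2y^2-1)^\zeta+3-4y^\zeta$ vanishes at $1$ and at $y_0$. For $y\ge1$, the equation $\chi'(y)=0$ is equivalent to $(y^2)^\kappa=2y^2-1$, where $\kappa=(2-\zeta)/(2-2\zeta)>1$. By strict convexity in $y^2$, it has at most one solution besides $y=1$. By Rolle's theorem, that solution lies in $(1,y_0)$. Hence $\chi'(y_0)\ne0$, and the claim follows from the identity
$$
2\sinh(2\beta)\,\chi'(y_0)=32\,\zeta e^{\zeta a}\,\theta .
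$$

\emph{Step 2: the hypergraph.} For large $N$, let $x_N=(bp-a)N/2$, and choose the integer $m$ so that
$$
1\le\frac{2^m}{\sqrt N\,e^{\zeta x_N}}<2 .
$$
The spins are $\alpha$, $\eta_1,\dots,\eta_N$ and $\xi_1,\dots,\xi_m$. Let $A_i,B_i$, $i\le N$, be independent uniformly random subsets of $\{1,\dots,m\}$, and write $\xi_A=\prod_{j\in A}\xi_j$. The $n=4N$ hyperedges come in groups of four, with spin products
$$
f_{i,1}=\eta_i,\qquad f_{i,2}=\eta_i\xi_{A_i},\qquad f_{i,3}=\eta_i\xi_{B_i},\qquad f_{i,4}=\alpha\,\eta_i\xi_{A_i}\xi_{B_i}.
$$
They are distinct with probability at least $1-3N2^{-m}\to1$.

Let $w_i=\prod_{k\le4}J_{i,k}$, and note that $\prod_kJ_{i,k}f_{i,k}=\alpha w_i$. Call group $i$ \emph{aligned} at $\xi$ if $J_{i,1}=J_{i,2}\xi_{A_i}=J_{i,3}\xi_{B_i}$. Then
$$
\Bigl|\sum_{k\le4}J_{i,k}f_{i,k}\Bigr|=
\begin{cases}
2&\text{if }w_i\ne\alpha,\\
4&\text{if }w_i=\alpha\text{ and the group is aligned},\\
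0&\text{otherwise}.
\end{cases}
$$
Let $N_\alpha$ be the number of groups with $w_i=\alpha$, and let $Y_\alpha(\xi)$ be the number of those that are aligned at $\xi$. Summing over $\eta$ shows that the Gibbs probability of $(\alpha,\xi)$ is proportional to $e^{X_\alpha(\xi)}$, where
$$
X_\alpha(\xi)=bY_\alpha(\xi)-aN_\alpha-x_N .
$$

\emph{Step 3: both values of $\alpha$ carry mass.} With probability at least $3/4$ we have $|N_\pm-N/2|\le\sqrt N$. Condition on such a sequence $(w_i)$, and let $K$ denote constants depending only on $\beta$.

Each $Y_\alpha(\xi)$ has law $\mathrm{Bin}(N_\alpha,\frac14)$. For fixed $\alpha$, these variables are pairwise independent. Indeed, the signs $J_{i,1}J_{i,2}$ and $J_{i,1}J_{i,3}$ are independent and uniform, and so are $(\xi\xi')_{A_i}$ and $(\xi\xi')_{B_i}$ when $\xi\ne\xi'$. The families $Y_+$ and $Y_-$ are independent of each other, since they involve different groups.

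The possible values $u$ of $X_\alpha$ are spaced by $b$, and the value $u$ corresponds to $Y_\alpha=pN_\alpha+u/b+O(\sqrt N)$. By (\ref{tilt}), the choice of $m$ and the local limit theorem,
\begin{equation}\label{count}
\e\,\#\{\xi:X_\alpha(\xi)=u\}\le Ke^{-\zeta u}\quad\text{for all }u,
\end{equation}
and this expectation is at least $1/K$ for the value $u\in[0,b)$. Let $Z_\alpha=\sum_\xi e^{X_\alpha(\xi)}$. Pairwise independence and the second moment method give $\p(Z_\alpha\ge1)\ge1/(1+K)$. Since $0<\zeta<1$, (\ref{count}) gives, for all real $L$,
\begin{equation}\label{tails}
\p\bigl(\max_\xi X_\alpha(\xi)>L\bigr)\le Ke^{-\zeta L},\qquad
\e\sum_\xi e^{X_\alpha(\xi)}\,\mathrm{I}\bigl(X_\alpha(\xi)\le L\bigr)\le Ke^{(1-\zeta)L}.
\end{equation}
So $Z_\alpha$ is tight. By independence, there is a constant $L_0$ such that the event
$$
\Omega=\{1\le Z_+\le L_0\}\cap\{1\le Z_-\le L_0\}
$$
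has probability bounded away from zero. On $\Omega$, each value of $\alpha$ has Gibbs probability at least $1/(1+L_0)$. Moreover, (\ref{tails}) with $L=\pm\sqrt N$ shows that the contribution to $Z_\alpha$ from $|X_\alpha(\xi)|>\sqrt N$ tends to zero in probability.

\emph{Step 4: an order parameter.} Consider
$$
M=\frac1{4N}\sum_{i\le N}\sum_{k\le4}w_iJ_{i,k}f_{i,k}.
$$
Given $(\alpha,\xi)$ with $|X_\alpha(\xi)|\le\sqrt N$, its Gibbs average over $\eta$ is
$$
\frac\alpha{4N}\Bigl(4Y_\alpha(\xi)\tanh4\beta-2(N-N_\alpha)\tanh2\beta\Bigr)=\alpha\theta+O(N^{-1/2}).
$$
By Step 3, on $\Omega$ we have $\Var_G(M)\ge4\theta^2(1+L_0)^{-2}-o(1)$, where the error tends to zero in probability. Thus $\e\Var_G(M)$ is bounded away from zero. The same is then true for some realization of the sets $A_i,B_i$ with distinct hyperedges. Each weight $w_iJ_{i,k}$ is a product of three couplings, so Lemma \ref{LemLower} gives $\Delta\ge t^6(\e\Var_G(M))^2$.
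\end{proof}

\noindent\textbf{Remark.} The hyperedges above have unbounded size. We do not know whether $\Delta\to0$ for $\pm1$ couplings on all graphs, or on boxes of $\mathbb{Z}^3$. By Theorems \ref{Th1} and \ref{Th4}, a proof would have to use more than the form of the Gibbs measure and its spin-flip symmetry.

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, R. L. Greenblatt, J. L. Lebowitz, Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems. J. Math. Phys. 53 (2012). arXiv:1104.3515.

\bibitem{AW} M. Aizenman, J. Wehr, Rounding effects of quenched randomness on first-order phase transitions. Comm. Math. Phys. 130 (1990), 489--528.

\bibitem{AC} A. Auffinger, W.-K. Chen, Universality of chaos and ultrametricity in mixed $p$-spin models. Comm. Pure Appl. Math. 69 (2016). arXiv:1410.8123.

\bibitem{Ch09} S. Chatterjee, Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

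\bibitem{Ch23} S. Chatterjee, Spin glass phase at zero temperature in the Edwards-Anderson model. arXiv:2301.04112.

\bibitem{CKS} W.-K. Chen, H. Kim, A. Sen, Disorder chaos in short-range, diluted, and L\'evy spin glasses. arXiv:2404.09409.

\bibitem{CP} W.-K. Chen, D. Panchenko, Some examples of quenched self-averaging in models with Gaussian disorder. arXiv:1409.2133.

\bibitem{D} B. Derrida, Random-energy model: an exactly solvable model of disordered systems. Phys. Rev. B 24 (1981), 2613--2626.

\bibitem{R} D. Ruelle, A mathematical reformulation of Derrida's REM and GREM. Comm. Math. Phys. 108 (1987), 225--239.

\bibitem{SS} H. S. Shapiro, A. L. Shields, On the zeros of functions with finite Dirichlet integral and some related function spaces. Math. Z. 80 (1962), 217--229.

\bibitem{W} H. S. Witsenhausen, On sequences of pairs of dependent random variables. SIAM J. Appl. Math. 28 (1975), 100--113.

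\end{thebibliography}

\end{document}
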